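\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\edim}{edim}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{Sg}}}
\newcommand{\Dperf}{\mathsf{D}^{\mathrm{perf}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
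\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}

\title[Singularity categories via Koszul complexes]{Subcategories of singularity categories\\ via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14M10, 18G80 (13D09)}
\keywords{Singularity category, hypersurface, complete intersection, Koszul complex, localizing subcategory, telescope conjecture}

\begin{document}

\begin{abstract}
We give a short proof of Stevenson's classification of localizing subcategories of the stable derived categories of hypersurfaces and complete intersections. It covers the non-affine case, thick subcategories, and the telescope conjecture. The proof rests on one observation: over a local hypersurface, the Koszul complex on the maximal ideal turns every acyclic complex of injectives into a coproduct of suspensions of the stabilized residue field. Orlov's equivalence, an input to the original proof, is deduced along the way.
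\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Neeman \cite{NeeChro} showed that the localizing subcategories of the derived category of a commutative noetherian ring correspond to the subsets of its spectrum. Theorems of this shape are now known in many settings, such as the modular representation theory of finite groups \cite{BIK}. For singularity categories, Takahashi \cite{Tak} classified the thick subcategories over a local hypersurface. Stevenson \cite{St} then classified the localizing subcategories over hypersurfaces and complete intersections. Our aim is to give a simpler proof of Stevenson's theorems.

Let us state them. For a separated noetherian scheme $X$, write $\sS(X)$ for the homotopy category of acyclic complexes of injective quasi-coherent sheaves. Up to summands, its compact objects form the singularity category
\[
\Dsg(X)=\sD^b(\Coh X)/\Dperf(X).
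\]
The derived category $\sD(X)$ acts on $\sS(X)$, and a localizing subcategory stable under this action is called a \emph{localizing submodule}. Each object $A$ has a support $\supp A\subseteq\Sing X$, recalled in Section~\ref{sec_supp}, and one puts
\[
\sigma(\cL)=\bigcup_{A\in\cL}\supp A,\qquad
\tau(W)=\{A\in\sS(X)\mid \supp A\subseteq W\}.
\]
We say that $X$ has \emph{hypersurface singularities} if the completion of each of its local rings is a quotient of a regular local ring by a principal ideal. The first theorem comprises \cite[6.13, 6.15, 7.7, 7.9, 7.12]{St}.

\begin{thm*}[\ref{thm_hyper}, \ref{cor_ample}]
Let $X$ be a separated noetherian scheme with hypersurface singularities. Then $\tau$ and $\sigma$ are inverse order preserving bijections
\[
\{\text{subsets of }\Sing X\}\ \rightleftarrows\ \{\text{localizing submodules of }\sS(X)\}.
\]
The specialization closed subsets correspond to the submodules generated by compact objects, which are exactly the smashing submodules. They also correspond to the thick $\Dperf(X)$-submodules of $\Dsg(X)$. If $X$ is affine, or is an ample divisor on a regular separated noetherian scheme, then every localizing subcategory is a submodule.
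\end{thm*}

The second theorem comprises \cite[8.8, 8.9, 10.5]{St}.

\begin{thm*}[\ref{thm_ci}, \ref{cor_rings}]
Let $X$ be the zero scheme of a regular section of a vector bundle $\cE$ on a regular separated noetherian scheme with enough vector bundles. Let $Y$ be the divisor which this section defines in the projective bundle of $\cE$. Then $\sS(X)\simeq\sS(Y)$, and the preceding bijections hold for $\sD(Y)$-submodules of $\sS(X)$ and subsets of $\Sing Y$.

If $\cO(1)$ is ample, then every localizing subcategory is a submodule. In particular, if $R$ is a regular ring modulo a regular sequence, then $\sS(R)$ satisfies the telescope conjecture, and its localizing subcategories correspond to the subsets of
\[
\coprod_{\fp\in\Sing R}\PP^{c_\fp-1}_{k(\fp)},\qquad c_\fp=\edim R_\fp-\dim R_\fp .
\]
\end{thm*}

Both theorems follow from one local statement.

\begin{prop*}[\ref{prop_key}]
Let $(R,\fm,k)$ be a local hypersurface and $K$ the Koszul complex on minimal generators of $\fm$. For every $A\in\sS(R)$, the object $K\otimes_RA$ is a coproduct of suspensions of the stabilization of $k$.
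\end{prop*}

Its proof is a direct factorization argument, using only that $R$ is Gorenstein and that there is a triangle $\Sigma k\to K\to k$. The corresponding step in \cite{St} is an induction on dimension using Gorenstein injective envelopes. Its base case needs Auslander--Reiten sequences and the decomposition of arbitrary modules over an artinian principal ideal ring. None of this is needed here. Since we work stalk by stalk, we also do without the general theorems on tensor actions of \cite{StActions} and without a separate affine case. Finally, \cite{St} reaches higher codimension by quoting Orlov's equivalence \cite{Orlov,BW}. We prove that equivalence: full faithfulness is a short computation, and essential surjectivity follows from the first theorem.

There are other approaches to parts of these results. Hirano \cite{Hirano} classifies thick submodules of categories of matrix factorizations by tensor nilpotence. Liu and Pollitz \cite{LP} combine tensor nilpotence with a curved BGG correspondence to classify thick subcategories over complete intersection rings; see also the work of Briggs discussed there. For localizing subcategories, Benson, Iyengar and Krause \cite{BIK} treat group algebras of elementary abelian groups through Koszul dg algebras and the BGG correspondence, and Iyengar announced a result for complete intersections essentially of finite type over a field (see \cite[Remark 10.6]{St}). Verasdanis \cite{Ver} classifies colocalizing subcategories over hypersurface rings, again by induction on dimension.

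The closest work to ours is that of Kobayashi and Mifune \cite{KM}. They show that, over a Golod ring, the Koszul complex on a high syzygy of a finitely generated module is formal, and they conclude that $k$ lies in every non-zero thick subcategory of $\Dsg(R)$. The idea of splitting the Koszul complex completely is theirs. Their proof compares Poincar\'e series and uses Lescot's theorem on Golod modules. Ours involves no counting, and so applies to the non-compact objects needed for localizing subcategories. Other borrowed arguments are credited where they occur. No result of \cite{St} or \cite{KM} is assumed.

Sections~\ref{sec_prelim} and~\ref{sec_supp} contain standard material on stabilization and supports. The local statement is proved in Section~\ref{sec_local}, and the first theorem in Section~\ref{sec_hyper}. The last two sections treat complete intersections.

\section{Preliminaries on singularity categories}\label{sec_prelim}

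\begin{notation}
Schemes are separated and noetherian, and sheaves are quasi-coherent. We write $\sK(X)$ and $\sD(X)$ for the homotopy and derived categories of $\QCoh X$, and $\langle-\rangle$ for the localizing subcategory generated by a class of objects. For $x\in X$ we denote by $\fm_x$ and $k(x)$ the maximal ideal and residue field of $\cO_{X,x}$, and by $j_x\colon\Spec\cO_{X,x}\to X$ the canonical map. The adjoint functors $j_x^*=(-)_x$ and $j_{x*}$ are exact and preserve injectives and coproducts, and $j_x^*j_{x*}\cong\mathrm{id}$.
\end{notation}

An object of $\sS(X)$ is zero exactly when its cycle sheaves are injective. Hence $\sS(R)=0$ for a regular local ring $R$. Injectivity can be tested on stalks, so the same is true of the vanishing of an object of $\sS(X)$ and of the invertibility of a morphism.

\begin{thm}[{Krause \cite[1.1, 2.1, 3.7]{Kr}}]\label{thm_krause}
The category $\sS(X)$ is compactly generated and closed under coproducts in $\sK(X)$. Its inclusion has a left adjoint
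\[
s\colon\sK(X)\longrightarrow\sS(X),
\]
which inverts quasi-isomorphisms between bounded below complexes. The functor $s$ induces a fully faithful functor $\Dsg(X)\to\sS(X)^c$, and every compact object is a summand of an object in its image.
\end{thm}

We call $s$ the \emph{stabilization}, and also regard it as a functor on $\sD^+(X)$. If $C$ is compact, then $C\oplus\Sigma C$ is the cone of an idempotent endomorphism of an object of $\Dsg(X)$. Thus
\begin{equation}\label{eq_compact}
C\oplus\Sigma C\cong sM\quad\text{for some }M\in\sD^b(\Coh X).
\end{equation}
Over a ring, $\Hom(P,B)$ is acyclic whenever $P$ is a projective module and $B$ is acyclic. So $s$ kills all bounded complexes of modules of finite projective dimension.

The action of $\sD(X)$ on $\sS(X)$ is defined by $E\odot A=\tilde E\otimes A$, where $\tilde E$ is a K-flat resolution of $E$ by flat sheaves. Such resolutions exist, and an acyclic K-flat complex of flat sheaves tensors every complex of injectives to a contractible one \cite[5.5, 8.2]{Mur}, so $\odot$ is well defined. It is associative and unital, and it is exact and preserves coproducts in each variable. For perfect $P$, the functors $P\odot-$ and $P^\vee\odot-$ are therefore adjoint on both sides. The perfect complexes generate $\sD(X)$ \cite[2.5]{NeeGrot}, so a localizing subcategory is a submodule as soon as it is stable under their action.

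\begin{lem}\label{lem_adjoint}
Let $F\colon\sK(X)\to\sK(Y)$ have a right adjoint $G$ taking $\sS(Y)$ into $\sS(X)$. Then $sFM\to sFsM$ is invertible for all $M\in\sK(X)$. Moreover:
\begin{enumerate}
\item $(sM)_x\cong s(M_x)$ for $x\in X$;
\item $P\otimes sM\cong s(P\otimes M)$ for $P$ a bounded complex of vector bundles;
\item $P\odot sM\cong s(P\otimes^{\bL}M)$ for $P$ perfect and $M$ bounded.
\end{enumerate}
\end{lem}

\begin{proof}
For $B\in\sS(Y)$ we have
\[
\Hom(FsM,B)=\Hom(sM,GB)=\Hom(M,GB)=\Hom(FM,B),
\]
which is the first claim. If $F$ also takes $\sS(X)$ into $\sS(Y)$, it says that $sF\cong Fs$. The adjoint pairs $(j_x^*,j_{x*})$ and $(P\otimes-,P^\vee\otimes-)$ now give (1) and (2). For (3), represent $P$ by a bounded complex of flat sheaves. The natural map $s(P\otimes M)\to P\otimes sM$ is invertible on stalks by (1) and (2), since there $P$ may be replaced by a bounded complex of finite free modules.
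\end{proof}

We write $A^{\geq0}$ and $A^{<0}$ for the brutal truncations of a complex $A$, and $Z^nA$ for its cycles. The next lemma is well known; compare \cite[Section 7]{Kr}.

\begin{lem}\label{lem_trunc}
Suppose the local rings of $X$ are Gorenstein, and let $A\in\sS(X)$. Then the inclusions induce isomorphisms $s(Z^0A)\cong s(A^{\geq0})\cong A$.
\end{lem}

\begin{proof}
The map $Z^0A\to A^{\geq 0}$ is a quasi-isomorphism, so it suffices to show $s(A^{<0})=0$. Passing to stalks, we may work over a Gorenstein local ring. There injective modules have finite projective dimension \cite[9.1.10]{EJ}, so $s$ kills the bounded brutal truncations of $A^{<0}$. It therefore kills their homotopy colimit $A^{<0}$.
\end{proof}

\section{Supports}\label{sec_supp}

For $x\in X$, choose minimal generators $a_1,\dots,a_e$ of $\fm_x$, and let $K_x$ be the Koszul complex on them over $R=\cO_{X,x}$. Let $K_x^\infty=\bigotimes_i(R\to R[a_i^{-1}])$ be the stable Koszul complex. Then $\Gamma_x=j_{x*}K_x^\infty$ is the tensor idempotent attached to $x$ in \cite{BF} and used in \cite{St}.

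\begin{defn}
The \emph{support} of $A\in\sS(X)$ is $\supp A=\{x\in X\mid\Gamma_x\odot A\neq0\}$.
\end{defn}

The following d\'evissage goes back to Neeman \cite{NeeChro}.

\begin{lem}\label{lem_devissage}
In $\sD(X)$ we have $\langle\Gamma_x\rangle=\langle j_{x*}k(x)\rangle=\langle j_{x*}K_x\rangle$ for each $x$, and
\[
\cO_X\in\langle j_{x*}K_x\mid x\in X\rangle .
\]
\end{lem}

\begin{proof}
A localizing subcategory contains every bounded above complex whose terms it contains. It is therefore closed under directed unions of sheaves, since a directed colimit has a standard left resolution by direct sums of its terms. So over $R=\cO_{X,x}$ the subcategory $\langle k(x)\rangle$ contains all $\fm_x$-torsion modules, and hence contains $K_x$ and $K_x^\infty$. Conversely, if $C$ is either of these complexes, then $k(x)$ is a summand of $C\otimes k(x)$, which lies in $\langle C\rangle$ because $\sD(R)=\langle R\rangle$. Applying $j_{x*}$ gives the first claim.

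For the second, we show by noetherian induction on a closed subset $W$ that $\langle j_{x*}k(x)\mid x\in X\rangle$ contains every sheaf $M$ supported in $W$. Let $x$ be a generic point of $W$. Then $M_x$ is $\fm_x$-torsion, so the subcategory contains $j_{x*}M_x$. The kernel and cokernel of $M\to j_{x*}M_x$ are supported in $W\setminus\{x\}$. They are thus directed unions of coherent sheaves supported in proper closed subsets of $W$, and the inductive hypothesis applies.
\end{proof}

For $A\in\sS(X)$ put
\[
A(x)=j_{x*}K_x\odot A\cong j_{x*}(K_x\otimes A_x).
\]

\begin{lem}\label{lem_supp}
Let $A\in\sS(X)$ and $x\in X$.
\begin{enumerate}
\item $x\in\supp A$ if and only if $K_x\otimes A_x\neq0$. In particular, $\supp A\subseteq\Sing X$.
\item $A\in\langle A(y)\mid y\in\supp A\rangle$.
\item If $N$ is an $\fm_x$-torsion $\cO_{X,x}$-module, then $\supp s(j_{x*}N)\subseteq\{x\}$.
\item If $M$ is a bounded complex and $M_x$ has finitely generated cohomology, then $x\in\supp sM$ if and only if $M_x$ is not perfect.
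\item Compact objects have specialization closed support.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $-\odot A$ to Lemma~\ref{lem_devissage} gives (1) and (2). For the rest we use the isomorphism $K_y\otimes(sM)_y\cong s(K_y\otimes M_y)$ of Lemma~\ref{lem_adjoint}.

In (3), let $y\neq x$. Either the stalk $(j_{x*}N)_y$ is zero, or $y$ is a specialization of $x$ and some element of $\fm_y$ acts invertibly on this stalk. In both cases $K_y\otimes(j_{x*}N)_y$ is acyclic.

In (4), Theorem~\ref{thm_krause} shows that $s(K_x\otimes M_x)=0$ exactly when $K_x\otimes M_x$ is perfect. This is equivalent to $M_x$ being perfect, because $k(x)\otimes^{\bL}(K_x\otimes M_x)$ is a non-empty finite sum of suspensions of $k(x)\otimes^{\bL}M_x$. Finally, (5) follows from (4) and \eqref{eq_compact}.
\end{proof}

By (3) and (4), for $x\in\Sing X$ the object
\[
\kappa_x=s(j_{x*}k(x))
\]
has support exactly $\{x\}$.

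\section{Koszul complexes over hypersurface rings}\label{sec_local}

Let $(R,\fm,k)$ be a local ring whose completion is $Q/(f)$, with $(Q,\fn)$ regular local. Let $K$ be the Koszul complex on $e$ minimal generators of $\fm$.

\begin{prop}\label{prop_key}
For every $A\in\sS(R)$, the object $K\otimes_RA$ is a coproduct of suspensions of $sk$.
\end{prop}

\begin{proof}
We may assume that $R$ is singular, so that $0\neq f\in\fn^2$. Then
\[
H_i(K)\cong H_i(K\otimes_R\widehat R)\cong\Tor_i^Q(k,Q/(f))
\]
is $k$ for $i=0,1$ and is zero otherwise. This gives a triangle in $\sD(R)$
\[
\Sigma k\xrightarrow{\ \alpha\ }K\xrightarrow{\ \beta\ }k\longrightarrow\Sigma^2k ,
\]
where $\beta$ is the augmentation.

Write $A^{-1}=E\oplus J$ with $E$ an injective envelope of $Z^{-1}A$. The subcomplex $J\to dJ$ is contractible and degreewise split. Factoring it out, we may assume that the differential kills the socle of $A^{-1}$. Put $I=A^{\geq0}$. Then $\Hom_R(k,I)$ is a direct summand of the complex $\Hom_R(k,A)$. Since $R$ is Gorenstein, $sI\cong A$ by Lemma~\ref{lem_trunc}. The map induced by $s$,
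\begin{multline*}
\Hom_{\sD(R)}(\Sigma^nk,I)=H^{-n}\Hom_R(k,I)\\
\longrightarrow H^{-n}\Hom_R(k,A)=\Hom_{\sS(R)}(\Sigma^nsk,A),
\end{multline*}
is therefore injective for all $n$.

Now let $b\colon\Sigma^nK\to I$ be any morphism in $\sD(R)$. As $sK=0$, the functor $s$ kills $b\circ\Sigma^n\alpha$. By the injectivity just shown, $b\circ\Sigma^n\alpha=0$, so $b$ factors through $\Sigma^n\beta$. In other words, the chain map
\[
\beta^*\colon\Hom_R(k,I)\longrightarrow\Hom_R(K,I)\cong\Sigma^{-e}K\otimes_RI
\]
is surjective on cohomology. Its source is a complex of $k$-vector spaces. Choose a graded subspace $V$ of the cycles of the source which maps isomorphically onto the cohomology of the target. With the zero differential on $V$, the map $V\to\Sigma^{-e}K\otimes_RI$ is a quasi-isomorphism of bounded below complexes. Hence
\[
K\otimes_RA\cong s(K\otimes_RI)\cong\Sigma^esV .
\]
This has the required form because $s$ preserves coproducts.
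\end{proof}

\section{The classification for hypersurface singularities}\label{sec_hyper}

Recall that a localizing subcategory $\cL$ is \emph{smashing} if its inclusion has a right adjoint and $\cL^\perp=\{B\mid\Hom(\cL,B)=0\}$ is closed under coproducts. We use two general facts \cite[2.1, 4.1]{NeeGrot}: if $\mathcal C$ is a thick subcategory of compact objects, then $\langle\mathcal C\rangle$ is smashing, and the compact objects lying in $\langle\mathcal C\rangle$ are exactly those of $\mathcal C$.

\begin{thm}\label{thm_hyper}
Let $X$ have hypersurface singularities.
\begin{enumerate}
\item The assignments $\tau$ and $\sigma$ are inverse order preserving bijections between subsets of $\Sing X$ and localizing submodules of $\sS(X)$.
\item For a localizing submodule $\cL$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma(\cL)$ is specialization closed;
\item[(b)] $\cL$ is generated by objects of $\sS(X)^c$;
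\item[(c)] $\cL$ is smashing.
\end{enumerate}
\item Sending $W$ to $\{M\mid M_x\text{ is perfect for all }x\notin W\}$ is an order preserving bijection from specialization closed subsets of $\Sing X$ to thick $\Dperf(X)$-submodules of $\Dsg(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Each functor $\Gamma_x\odot-$ is exact and commutes with coproducts and with the action, so $\tau(W)$ is a localizing submodule. The objects $\kappa_x$ show that $\sigma\tau(W)=W$, and clearly $\cL\subseteq\tau\sigma(\cL)$.

Conversely, let $A\in\tau\sigma(\cL)$ and $x\in\supp A$. Choose $B\in\cL$ with $x\in\supp B$. By Proposition~\ref{prop_key}, both $A(x)$ and $B(x)$ are non-empty coproducts of suspensions of the same object $j_{x*}(sk(x))$. Hence $A(x)\in\langle B(x)\rangle\subseteq\cL$. Lemma~\ref{lem_supp}(2) now gives $A\in\cL$.

(2) Assume (a). The compact objects lying in $\cL$ are stable under the action of perfect complexes, so they generate a localizing submodule $\cL'\subseteq\cL$. Let $x\in\sigma(\cL)$, and give its closure $V$ the reduced structure. The compact object $s\cO_V$ satisfies $x\in\supp s\cO_V\subseteq V\subseteq\sigma(\cL)$ by Lemma~\ref{lem_supp}(4). By (1) it lies in $\cL$, and hence in $\cL'$. Thus $\sigma(\cL')=\sigma(\cL)$, and $\cL'=\cL$. This proves (b), and (b) implies (c) as recalled above.

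Assume (c). As in the earlier deductions of the telescope conjecture from a classification \cite{BIK,StActions}, we compare the supports of $\cL$ and $\cL^\perp$. The subcategory $\cL^\perp$ is localizing, and by adjunction it is stable under perfect complexes, so it is a submodule. Every object sits in a triangle between objects of $\cL$ and $\cL^\perp$, so
\[
\sigma(\cL)\cup\sigma(\cL^\perp)=\Sing X.
\]
Suppose (a) fails. By refining a chain of specializations we find $x\in\sigma(\cL)$ and $y\notin\sigma(\cL)$ such that $x$ corresponds to a prime $\fp$ of $R=\cO_{X,y}$ with $\dim R/\fp=1$. The point $y$ is singular because $x$ is, so $y\in\sigma(\cL^\perp)$. In the exact sequence
\[
0\longrightarrow R/\fp\longrightarrow k(\fp)\longrightarrow N\longrightarrow0
\]
the module $N$ is $\fm_y$-torsion. By (1) and Lemma~\ref{lem_supp}(3) we have $s(j_{y*}k(\fp))=\kappa_x\in\cL$ and $s(j_{y*}N)\in\cL^\perp$, so the map between them is zero. Taking stalks at $y$, we see that $sk(\fp)\to sN$ is zero in $\sS(R)$. So $sk(\fp)$ is a summand of $s(R/\fp)$, and is compact. But its support in $\Spec R$ is $\{\fp\}$, contradicting Lemma~\ref{lem_supp}(5).

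(3) Localizing subcategories generated by compact objects correspond to thick subcategories of $\sS(X)^c$. By \eqref{eq_compact}, these correspond in turn to thick subcategories of $\Dsg(X)$. Lemma~\ref{lem_adjoint}(3) shows that submodules correspond to submodules. Now apply (1), (2) and Lemma~\ref{lem_supp}(4).
\end{proof}

The implication (c)$\Rightarrow$(b) is the relative telescope conjecture. We next give conditions under which all localizing subcategories are submodules.

\begin{lem}\label{lem_bundles}
Let $\mathcal V$ be a family of vector bundles on $X$ such that every coherent sheaf is a quotient of a finite sum of its members. A localizing subcategory $\cL\subseteq\sS(X)$ which is stable under tensoring with each member of $\mathcal V$ is a submodule.
\end{lem}

\begin{proof}
The objects $E$ with $E\odot\cL\subseteq\cL$ form a localizing subcategory of $\sD(X)$ containing $\mathcal V$. Taking left resolutions, we see that it contains all coherent sheaves, and hence all perfect complexes.
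\end{proof}

The next argument is Stevenson's \cite[7.8]{St}, carried out on stalks.

\begin{lem}\label{lem_period}
Let $\iota\colon X\to T$ be an effective Cartier divisor on a regular scheme, with normal bundle $\cN$. Then $\cN\otimes A\cong\Sigma^2A$ for every $A\in\sS(X)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_trunc}, $A\cong sM$ for a sheaf $M$. The resolution $\cO_T(-X)\to\cO_T$ of $\iota_*\cO_X$ computes the cohomology of $\bL\iota^*\iota_*M$, and gives a triangle
\[
\Sigma(\cN^{-1}\otimes M)\longrightarrow\bL\iota^*\iota_*M\longrightarrow M\longrightarrow\Sigma^2(\cN^{-1}\otimes M).
\]
The local rings of $T$ have finite global dimension. So each stalk of $\bL\iota^*\iota_*M$ is quasi-isomorphic to a bounded complex of projectives, and $s(\bL\iota^*\iota_*M)=0$. Applying $s$ to the triangle gives $A\cong\Sigma^2\cN^{-1}\otimes A$.
\end{proof}

\begin{cor}\label{cor_ample}
Let $X$ be an affine scheme with hypersurface singularities, or an effective Cartier divisor with ample normal bundle on a regular scheme. Then every localizing subcategory of $\sS(X)$ is a submodule. Hence Theorem~\ref{thm_hyper} classifies all localizing subcategories of $\sS(X)$ and all thick subcategories of $\Dsg(X)$, and the telescope conjecture holds for $\sS(X)$.
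\end{cor}

\begin{proof}
In the first case apply Lemma~\ref{lem_bundles} to $\{\cO_X\}$. In the second apply it to $\{\cN^n\mid n\in\mathbb Z\}$, using Lemma~\ref{lem_period}.
\end{proof}

\section{The classification in higher codimension}\label{sec_ci}

Let $T$ be a regular scheme on which every coherent sheaf is a quotient of a vector bundle. Let $\cE$ be a vector bundle of rank $c\geq1$ on $T$, and let $t$ be a regular section with zero scheme $X$. Thus the components of $t$ form a regular sequence at each point of $X$.

Let $q\colon\PP\to T$ be the projective bundle of rank one quotients of $\cE$, with Euler sequence
\[
0\longrightarrow\Omega_{\PP/T}(1)\longrightarrow q^*\cE\longrightarrow\cO(1)\longrightarrow0 .
\]
Let $w$ be the image of $t$ in $H^0(\PP,\cO(1))$, and let $Y$ be its zero scheme. It contains $Z=q^{-1}(X)$. We write
\[
X\xleftarrow{\ p\ }Z\xrightarrow{\ i\ }Y\xrightarrow{\ \pi\ }T
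\]
for the natural maps, and put $c_x=\edim\cO_{X,x}-\dim\cO_{X,x}$ for $x\in X$. We need the following description of $Y$; compare \cite[8.6, 10.4]{St} and \cite{LP}.

\begin{lem}\label{lem_geometry}
The scheme $Y$ is an effective Cartier divisor on the regular scheme $\PP$, and $i$ is a regular immersion with normal bundle $\Omega_{Z/X}(1)$. The set $\Sing Y$ lies in $Z$, and its fibre over $x\in X$ is a linear subspace $\PP^{c_x-1}_{k(x)}$ of $p^{-1}(x)$.
\end{lem}

\begin{proof}
Let $y\in Y$ lie over $x\in T$, and write $(Q,\fn)\to(Q',\fn')$ for $\cO_{T,x}\to\cO_{\PP,y}$. After trivializing $\cE$ and choosing a standard chart, we have $t=(t_1,\dots,t_c)$ and $w=\sum t_au_a$, where $u_1,\dots,u_{c-1}$ are coordinates and $u_c=1$.

If $x\notin X$, then $w$ cuts out a hyperplane in the fibre of $q$. So $w\notin\fn'^2$, and $Y$ is a regular divisor at $y$.

Suppose $x\in X$. The sequence $w,t_1,\dots,t_{c-1}$ generates the same ideal of $Q'$ as the regular sequence $t_1,\dots,t_c$, so it is regular too. Hence $Y$ is a divisor and $i$ is a regular immersion. Its normal bundle is the kernel of the map from $\cN_{Z/\PP}=q^*\cE|_Z$ to $\cN_{Y/\PP}|_Z=\cO(1)|_Z$, which is $\Omega_{Z/X}(1)$.

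The point $y$ is singular exactly when $w\in\fn'^2$. As $Q\to Q'$ is flat with regular closed fibre, the map $\fn/\fn^2\otimes_{k(x)}k(y)\to\fn'/\fn'^2$ is injective. So $y$ is singular exactly when the vector $(u_a(y))$ lies in $U\otimes_{k(x)}k(y)$, where $U$ is the kernel of $(t_1,\dots,t_c)\colon k(x)^c\to\fn/\fn^2$. Finally,
\[
\dim U=c-(\dim Q-\edim\cO_{X,x})=c_x.\qedhere
\]
\end{proof}

The exact functor $F=i_*p^*\colon\QCoh X\to\QCoh Y$ has right adjoint $G=p_*i^\flat$, where $i^\flat=\mathcal{H}om_Y(\cO_Z,-)$. Define
\[
\Phi\colon\sS(X)\longrightarrow\sS(Y),\qquad\Phi A=s(FA).
\]
The cohomology computation in the next proof is Orlov's \cite[Section 2]{Orlov}.

\begin{lem}\label{lem_ff}
The functor $\Phi$ is fully faithful and preserves coproducts, and $\Phi s\cong sF$.
\end{lem}

\begin{proof}
The functors $i^\flat$ and $p_*$ have exact left adjoints, so they preserve injectives and $\bR G=\bR p_*\bR i^\flat$. Since $\bR i^\flat$ is computed locally by a Koszul complex, $G$ has finite cohomological dimension. For $B\in\sS(Y)$ and $m\gg0$ we get
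\[
H^n(GB)=R^mG(Z^{n-m}B)=0.
\]
Thus $G$ takes $\sS(Y)$ into $\sS(X)$. The resulting functor is right adjoint to $\Phi$, so $\Phi$ preserves coproducts, and Lemma~\ref{lem_adjoint} gives $\Phi s\cong sF$.

For a sheaf $M$ on $X$, the Koszul complex and Lemma~\ref{lem_geometry} give
\[
R^ai^\flat(i_*p^*M)\cong\textstyle\bigwedge^a\cN_{Z/Y}\otimes p^*M=\Omega^a_{Z/X}(a)\otimes p^*M .
\]
By Bott's formula, $\bR p_*\Omega^a_{Z/X}(a)=0$ for $a>0$, while $\bR p_*\cO_Z=\cO_X$. The projection formula now shows that the unit $M\to\bR G(FM)$ is invertible. The same then holds for bounded complexes $M$.

As $i$ is a regular immersion and $p$ is a projective bundle, both $F$ and $\bR G$ preserve perfect complexes and complexes with bounded coherent cohomology. Their adjunction therefore descends to the singularity categories, with invertible unit. So $F\colon\Dsg(X)\to\Dsg(Y)$ is fully faithful. By Theorem~\ref{thm_krause}, $\Phi$ preserves compact objects and is fully faithful on them. Since it preserves coproducts and $\sS(X)$ is compactly generated, it is fully faithful.
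\end{proof}

As the left adjoint of $p_*i^\flat$, the functor $\Phi$ agrees with the one used in \cite[Section 8]{St}.

\begin{thm}\label{thm_ci}
The functor $\Phi$ is an equivalence. If $\sD(Y)$ acts on $\sS(X)$ through it, then $\tau$ and $\sigma$ are inverse order preserving bijections
\[
\{\text{subsets of }\Sing Y\}\ \rightleftarrows\ \{\text{localizing }\sD(Y)\text{-submodules of }\sS(X)\}.
\]
The specialization closed subsets correspond to the submodules generated by objects of $\sS(X)^c$, and these are exactly the smashing submodules. If $\cO(1)$ is ample, then every localizing subcategory of $\sS(X)$ is a submodule.
\end{thm}

\begin{proof}
By Lemma~\ref{lem_ff}, the essential image $\cL$ of $\Phi$ is a localizing subcategory of $\sS(Y)$. It is stable under tensoring with each $\cO(n)$ by Lemma~\ref{lem_period}. It is also stable under tensoring with $\pi^*V$, for $V$ a vector bundle on $T$, since Lemma~\ref{lem_adjoint}(2) and the projection formula give
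\[
\pi^*V\otimes\Phi A\cong\Phi(V|_X\otimes A).
\]
As $\cO(1)$ is $\pi$-ample, every coherent sheaf on $Y$ is a quotient of some $\pi^*V(n)$. So $\cL$ is a submodule by Lemma~\ref{lem_bundles}.

Let $y\in\Sing Y$ and $x=p(y)$. The stalk at $y$ of $F(j_{x*}k(x))$ is the local ring $B$ of the fibre $p^{-1}(x)$ at $y$. This is a regular local quotient of $\cO_{Y,y}$, so $k(y)$ has a finite free resolution over $B$. If $B$ were perfect over $\cO_{Y,y}$, then $k(y)$ would be too, which is impossible as $y$ is singular. By Lemma~\ref{lem_supp}(4), $y$ lies in the support of $sF(j_{x*}k(x))\cong\Phi s(j_{x*}k(x))$. Hence $\sigma(\cL)=\Sing Y$, and Theorem~\ref{thm_hyper} gives $\cL=\sS(Y)$.

Thus $\Phi$ is an equivalence. The remaining claims are Theorem~\ref{thm_hyper} and Corollary~\ref{cor_ample} applied to $Y$.
\end{proof}

\section{Complete intersection rings}\label{sec_rings}

Let $R=Q/(t_1,\dots,t_c)$, where $Q$ is a regular ring, not necessarily local, and $t_1,\dots,t_c$ is a regular sequence. Here $Y$ is the hypersurface $\sum t_au_a=0$ in $\PP^{c-1}_Q$.

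\begin{cor}\label{cor_rings}
The assignments $\tau$ and $\sigma$ are inverse order preserving bijections between the subsets of
\[
\Sing Y=\coprod_{\fp\in\Sing R}\PP^{c_\fp-1}_{k(\fp)}
\]
and the localizing subcategories of $\sS(R)$. The specialization closed subsets of $\Sing Y$ correspond to the localizing subcategories generated by objects of $\sS(R)^c$, and so to the thick subcategories of $\Dsg(R)$. The telescope conjecture holds for $\sS(R)$.
\end{cor}

\begin{proof}
The bundle $\cO(1)$ is ample on $\PP^{c-1}_Q$, so Theorem~\ref{thm_ci} applies to all localizing subcategories. The description of the set $\Sing Y$ is Lemma~\ref{lem_geometry}, since $c_\fp>0$ exactly when $\fp\in\Sing R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 1161--1185.

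\bibitem{BIK} D.~J.~Benson, S.~B.~Iyengar and H.~Krause, \emph{Stratifying modular representations of finite groups}, Ann. of Math. (2) \textbf{174} (2011), 1643--1684.

\bibitem{BW} J.~Burke and M.~E.~Walker, \emph{Matrix factorizations in higher codimension}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3323--3370.

\bibitem{EJ} E.~E.~Enochs and O.~M.~G.~Jenda, \emph{Relative homological algebra}, de Gruyter, Berlin, 2000.

\bibitem{Hirano} Y.~Hirano, \emph{Relative singular locus and Balmer spectrum of matrix factorizations}, arXiv:1701.02573.

\bibitem{KM} T.~Kobayashi and Y.~Mifune, \emph{Uniform dominance of Golod local rings}, arXiv:2611.28910.

\bibitem{Kr} H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem{LP} J.~Liu and J.~Pollitz, \emph{Classifying thick subcategories over a Koszul complex via the curved BGG correspondence}, arXiv:2502.13806.

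\bibitem{Mur} D.~Murfet, \emph{The mock homotopy category of projectives and Grothendieck duality}, Ph.D. thesis, Australian National University, 2007.

\bibitem{NeeChro} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{NeeGrot} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem{Orlov} D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006), 1827--1840.

\bibitem{StActions} G.~Stevenson, \emph{Support theory via actions of tensor triangulated categories}, J. Reine Angew. Math. \textbf{681} (2013), 219--254.

\bibitem{St} G.~Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. \textbf{150} (2014), 229--272; arXiv:1105.4698.

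\bibitem{Tak} R.~Takahashi, \emph{Classifying thick subcategories of the stable category of Cohen--Macaulay modules}, Adv. Math. \textbf{225} (2010), 2076--2116.

\bibitem{Ver} C.~Verasdanis, \emph{Colocalizing subcategories of singularity categories}, arXiv:2311.02645.

\end{thebibliography}

\end{document}
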